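\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\pd}{\partial}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[The necessity of the Cahn--Hilliard form]{Weakly nonlocal nonequilibrium
thermodynamics: the necessity of the Cahn--Hilliard form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy inequality of a scalar phase field is solved completely, in state
spaces of any finite order and with an unrestricted extra entropy flux. For
analytic, centrosymmetric materials with a spinodal, every solution has Onsager
form. For a first order entropy and a current of at most third order, the only
conserved evolution is the Cahn--Hilliard equation with a state dependent
mobility. For square gradient entropies this holds if and only if the
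homogeneous entropy is not concave.
\end{abstract}

\maketitle

\section{Introduction}

The Ginzburg--Landau (Allen--Cahn) and Cahn--Hilliard equations \cite{AC,CH}
are usually obtained by inserting a functional derivative into a linear kinetic
law. Their compatibility with the second law is easy to verify. It is a
different question whether the second law leaves any alternative, and their
universality depends on the answer.

V\'an \cite{Van} derived both equations from the entropy inequality, by
separating full divergences and also by the Liu procedure \cite{Liu}. He used a
second order state space for the first equation and a fourth order one for the
second. For a conserved field $\xi$ with current $j^i$ and entropy density $s$,
calculations of this kind lead to
\begin{equation}\label{intro}
 j^i\pd_iA+\pd_iK^i\ge0,\qquad A=\frac{\delta s}{\delta\xi},
\end{equation}
where $K^i$ is an extra entropy flux in the sense of M\"uller \cite{Mul}. In
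\cite{Van} particular solutions of the Liu equations are selected, and the
remaining extra flux is assumed to vanish. This assumption matters. A suitable
divergence can turn an indefinite expression into a positive one, a fact used
systematically in \cite{JM}. In Section~\ref{CHsep} we recall a solution of
\eqref{intro} that is not of Cahn--Hilliard type.

Other treatments handle this freedom in several ways. Gurtin \cite{Gur} fixes
the form of the flux through a microforce balance, and then solves the
resulting flux--force inequality in general. Thermodynamic restrictions for
phase fields in state spaces of fixed order are derived in
\cite{FGM,BG,Paw,COP}. The extended Liu procedure \cite{Cim} has been formulated
at arbitrary order by Gorgone, Oliveri and Rogolino \cite{GOR}, who obtain
sufficient conditions in one space dimension. In the recent analysis of
Korteweg fluids by Mati\'c, Simi\'c and V\'an \cite{MSV}, the entropy flux is
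read off from a divergence term, and the vanishing of the entropy production is
imposed as an equilibrium condition. To our knowledge, none of these works
determines all admissible extra fluxes.

The closest classification at all orders is that of hydrodynamic transport by
Haehl, Loganayagam and Rangamani \cite{HLR}, which builds on \cite{Bha}.
Differential operators acting on the thermodynamic forces appear there, as they
will here. That classification proceeds order by order in a gradient expansion,
in which higher terms are subdominant. In a diffuse interface, terms with
different numbers of gradients balance each other, and we treat the inequality
exactly. For ordinary differential equations, the passage from a Lyapunov
function to a gradient structure is studied in \cite{BCF,BM}.

In this paper we show that the spinodal decides the question. Suppose that the
constitutive functions are analytic and centrosymmetric, and that the entropy
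has spinodal states. Then, whatever the orders of the constitutive functions,
the second law holds exactly when the evolution and the entropy production are
\[
 \pd_t\xi=\sum_{\alpha,\beta}(-1)^{|\alpha|}\pd_\alpha
 \big(L^{\alpha\beta}\pd_\beta A\big),\qquad
 \Sigma=\sum_{\alpha,\beta}L^{\alpha\beta}\,\pd_\alpha A\,\pd_\beta A\ge0,
\]
with $|\alpha|,|\beta|\ge1$ for a conserved field (Theorems~\ref{TGL} and
\ref{TCH}). At the orders of the classical equations, this gives the evolution
and the entropy flux of \cite{Van} with no assumption on $K^i$
(Corollaries~\ref{CGL} and \ref{CCH}). Part of the conclusion holds even if
only the total entropy is required to increase (Theorem~\ref{TG}).

The main step is to prove that the entropy production vanishes on \emph{every}
local solution of the equilibrium equation. This cannot be obtained by
integration alone, since a local solution need not extend to a bounded one. Near
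a spinodal state, however, there are formal quasiperiodic equilibria with
arbitrarily many waves. Divergences have zero mean on them, and they are
numerous enough to determine an analytic function.

Several of the tools are classical: Lindstedt series, the variation of wave
vectors in an averaged functional \cite{Whi}, the incompatibility of monotone
quantities with quasiperiodicity (see e.g.\ \cite{BBP}), characteristics of
conservation laws \cite{Olv}, and null Lagrangians \cite{BCO}. We prove what we
need of them.

\section{Variational form of the Ginzburg--Landau and Cahn--Hilliard equations}
\label{setting}

Let $\xi(t,x)$, $x\in\mathbb R^d$, be a scalar field in a continuum at rest,
with values in an open interval $D$. For a multi-index $\alpha$ we write
$f_\alpha=\pd_\alpha f$ and $(-\pd)_\alpha=(-1)^{|\alpha|}\pd_\alpha$. The
spatial indices $i,p,q$ are summed when repeated. A function has \emph{order}
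at most $n$ if it depends only on the $\xi_\alpha$ with $|\alpha|\le n$. On such
functions $\pd_i$ acts as a total derivative.

For an entropy density $s$, let $s_0(\xi)$ be its value on homogeneous fields,
and put
\[
 A=\frac{\delta s}{\delta\xi}
  =\sum_\alpha(-\pd)_\alpha\frac{\pd s}{\pd\xi_\alpha}.
\]
The variational approach postulates
\[
 \pd_t\xi=lA\qquad\text{or}\qquad \pd_t\xi+\pd_i(\kappa A_i)=0,
 \qquad l,\kappa\ge0.
\]
The standard example is the square gradient entropy. With $\gamma(\xi)>0$, and
with $w(\xi)$ a primitive of $\sqrt\gamma$, it is
\begin{equation}\label{sg}
 s=s_0(\xi)-\tfrac12\gamma(\xi)|\nabla\xi|^2,\qquad A=s_0'+w'\Delta w .
\end{equation}

We start instead from a general evolution equation
\begin{equation}\label{evol}
 \pd_t\xi=F,
\end{equation}
where $F=-\pd_ij^i$ in the conserved case. The \emph{second law} is the
requirement that
\begin{equation}\label{law}
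 \Sigma:=\sum_\alpha\frac{\pd s}{\pd\xi_\alpha}\,\pd_\alpha F+\pd_iJ^i\ge0
\end{equation}
for all values of the $\xi_\alpha$, where $J^i$ is the entropy flux. This is
$\pd_ts+\pd_iJ^i\ge0$, with \eqref{evol} and all its gradients as constraints.
Using fewer gradients as constraints, as in \cite{Van}, is a stronger
requirement, so the solutions found in that way are included.

We take $d\ge2$, or $d=r=1$ with $r$ as in (A3), and assume the following
throughout.
\begin{itemize}
\item[(A1)] Every constitutive function is a real analytic function of finitely
many $\xi_\alpha$. It is defined for $\xi\in D$ and all values of the
derivatives, and it does not depend explicitly on $t$ or $x$.
\item[(A2)] The material is centrosymmetric: under
$\xi_\alpha\mapsto(-1)^{|\alpha|}\xi_\alpha$ the scalars $s,F$ are \emph{even}
and the vectors $j^i,J^i$ are \emph{odd}.
\item[(A3)] The entropy has order $r\ge1$, and
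$c:=(-1)^r\pd^2s/\pd(\pd_1^r\xi)^2$ vanishes nowhere.
\end{itemize}
Isotropy is not required, and no bound is placed on the orders of $F$, $j^i$
and $J^i$. Logarithmic mixing entropies on $D=(0,1)$ are allowed.

\step{Equilibria.} Let $y$ be the collection of the $\xi_\alpha$ with
$\alpha_1<2r$. Then
\begin{equation}\label{kov}
 A=c(y)\,\pd_1^{2r}\xi+b(y).
\end{equation}
Hence $A_\alpha-c\,\pd_1^{2r}\xi_\alpha$ contains only derivatives of order
below $|\alpha|+2r$, or of that order with fewer differentiations in $x^1$.
This triangular system has an analytic inverse. Thus $(y,A_\alpha)$ are global
analytic coordinates on the state space of each order. We define
\[
 \E_m=\{A=m,\ A_\alpha=0\text{ for }|\alpha|\ge1\},\qquad
 \E=\bigcup_{m\in\mathbb R}\E_m .
\]
The equilibrium states are $\E_0$ for a nonconserved field and $\E$ for a
conserved one. The variables $y$ are free coordinates on $\E_m$.

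If $f$ vanishes whenever certain coordinates $X$ vanish, then Hadamard's formula
\begin{equation}\label{had}
 f=\sum_\alpha X_\alpha\int_0^1\frac{\pd f}{\pd X_\alpha}(tX)\,dt
\end{equation}
expresses $f$ as a combination of these coordinates. The coefficients are
analytic, and their order does not exceed that of $f$. In particular, if $f$
vanishes on $\E_m$, so does $\pd_if$.

\step{Spinodal states.} The linearization of $A$ at a constant field $\xi_0$
multiplies $e^{\mathrm ik\cdot x}$ by a real even polynomial $P(k)$, and
$P(0)=s_0''(\xi_0)$. We call $\xi_0$ a \emph{spinodal state} if
\begin{equation}\label{spin}
 P(k)=c_0\prod_{h=1}^r\big(\|k\|^2-\rho_h^2\big),\qquad
 c_0\neq0,\quad 0<\rho_1<\dots<\rho_r,
\end{equation}
where $\|k\|^2$ is a positive definite quadratic form and no ratio of two
different radii $\rho_h$ is an integer.

For $r=1$ we have
\begin{equation}\label{Gam}
 P(k)=s_0''(\xi_0)-\Gamma^{pq}k_pk_q,\qquad
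 \Gamma^{pq}=-\frac{\pd^2s}{\pd\xi_p\,\pd\xi_q}.
\end{equation}
If $\Gamma$ is everywhere positive definite, then (A3) holds and \eqref{spin}
is the usual condition $s_0''(\xi_0)>0$. An example with $r=2$ is the
phase-field crystal entropy \cite{PFC},
$s=a\xi^2/2-\xi^4/4-(\xi+\Delta\xi)^2/2$. Here
$P=a-3\xi_0^2-(1-|k|^2)^2$, and $\xi_0$ is spinodal if $0<a-3\xi_0^2<9/25$.

\section{The thermodynamic necessity of the Ginzburg--Landau (Allen--Cahn)
equation}

\subsection{What the separation of divergences leaves open}\label{GLsep}

By the Leibniz rule, the sum in \eqref{law} equals $AF+\pd_iB^i$ with an odd
current $B^i$. For $r=1$ this current is $B^i=F\,\pd s/\pd\xi_i$. Therefore
\begin{equation}\label{GLin}
 \Sigma=AF+\pd_iK^i\ge0,\qquad K^i=J^i+B^i .
\end{equation}
The choice $K^i=0$ gives $F=lA$. Other choices can give something else.

Take \eqref{sg} with an $s_0$ that has no strict local minimum. One possibility
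is that $s_0'$ changes sign once, from positive to negative. Normalize $w$ to
vanish at that point. Then
\[
 F=-w/w',\qquad K^i=w\,\pd_iw,\qquad \Sigma=|\nabla w|^2-ws_0'/w'\ge0
\]
solves \eqref{GLin}. The other possibility is that $\pm s_0'\ge0$ everywhere.
Then $F=\pm1/w'$ and $K^i=\mp\pd_iw$ give $\Sigma=|s_0'|/w'$. In neither case
does $F$ vanish on $\E_0$. Some property of the entropy must therefore enter any
proof of necessity.

\subsection{Ginzburg--Landau equation: the general solution}\label{GLrig}

Let $\xi_0$ be a spinodal state and put $m=s_0'(\xi_0)$, so that the constant
field $\xi_0$ lies in $\E_m$. We allow $m\ne0$ up to Lemma~\ref{Lcur}, because
the conserved case will need it.

\step{Choice of waves.} Fix an order $n\ge2r$. We construct zeros
$k_1,\dots,k_N\in\mathbb R^d$ of $P$ with two properties.
\begin{itemize}
\item[(i)] The $y$-derivatives of order at most $n$ of the functions
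$\cos(k_a\cdot x)$ and $\sin(k_a\cdot x)$, taken at $x=0$, span the whole space
of these variables.
\item[(ii)] $P(\sum_a\nu_ak_a)\neq0$ for every $\nu\in\mathbb Z^N$ other than
the coordinate unit vectors and their negatives.
\end{itemize}
For $d=r=1$ a single wave has both properties. Let $d\ge2$.

A linear form that annihilates the vectors in (i) for all real zeros $k$ of $P$
gives a polynomial $\sum_{\alpha_1<2r}\psi_\alpha(\mathrm ik)^\alpha$ vanishing
on these zeros. Its degree in the first component of $k$ is less than $2r$. But
every line parallel and close to the first axis contains $2r$ distinct zeros of
$P$. So the polynomial is zero, and finitely many waves satisfy (i).

Property (i) persists when each $k_a$ is moved slightly on its ellipsoid
$\|k\|=\rho_h$. If $\nu$ has at most one nonzero entry, then (ii) follows from
the conditions on the radii. Otherwise $\|\sum\nu_ak_a\|^2$ is a nonconstant
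analytic function on the connected product of the ellipsoids. To see this, vary
one $k_a$ with $\nu_a\ne0$, keeping the sum of the other terms fixed and
nonzero. Thus (ii) fails only on a countable union of null sets, and a small
displacement achieves both properties.

\step{Formal equilibria.} A \emph{torus field} consists of a smooth function
$U:\mathbb T^N\to D$ and wave vectors $\tilde k_1,\dots,\tilde k_N$. We evaluate
a constitutive function $f$ on it by substituting $U$ for $\xi$ and
$\sum_a\tilde k_{a,i}\,\pd/\pd\theta_a$ for $\pd_i$. Let $\langle f\rangle$ be
the mean of the result over $\theta\in\mathbb T^N$. For every current,
\begin{equation}\label{mean}
 \langle\pd_iK^i\rangle=0 .
\end{equation}

Given nonzero amplitudes $u_1,\dots,u_N$, we solve $A=m$ by formal power series
\begin{equation}\label{lind}
 U=\xi_0+\varepsilon\sum_au_a\cos\theta_a+\sum_{h\ge2}\varepsilon^hU_h,\qquad
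 \tilde k_a=\Big(1+\sum_{h\ge1}\varepsilon^h\omega_{a,h}\Big)k_a .
\end{equation}
Each $U_h$ is to be a \emph{cosine polynomial}, that is, a finite combination of
the functions $\cos(\nu\cdot\theta)$. Put
\[
 \mathcal P\cos(\nu\cdot\theta)
   =P\Big(\sum_a\nu_ak_a\Big)\cos(\nu\cdot\theta),\qquad
 \sigma_a=k_a\cdot\nabla P(k_a).
\]
Since the radii are distinct and positive, $\sigma_a\neq0$.

The equation $A=m$ holds at orders $\varepsilon^0$ and $\varepsilon^1$. At order
$\varepsilon^h$, $h\ge2$, it reads
\[
 \mathcal PU_h+\sum_a\sigma_au_a\omega_{a,h-1}\cos\theta_a=Z_h ,
\]
where $Z_h$ depends only on coefficients determined at earlier orders. Because
$A$ is even, $Z_h$ is a cosine polynomial. Its $\cos\theta_a$ component
determines $\omega_{a,h-1}$. By (ii), the remaining components can be divided by
the values of $P$, and this determines $U_h$.

We call the series \eqref{lind} \emph{formal equilibria}. Their convergence is
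not needed. Truncation after $\varepsilon^T$ gives a torus field for small
$\varepsilon$, and on it any constitutive function agrees with its formal series
up to $O(\varepsilon^{T+1})$, uniformly in $\theta$.

By \eqref{had}, a function that vanishes on $\E_m$ vanishes on the formal
equilibria. Conversely, let $f$ have order at most $n$ and vanish on all of
them. Then its restriction $\bar f(y)$ to $\E_m$ also vanishes on them. Suppose
that the Taylor series of $\bar f$ at the constant field $\xi_0$ has a lowest
nonzero homogeneous term, of degree $h$. The coefficient of $\varepsilon^h$ in
$\bar f$ is this term, evaluated on the $y$-derivatives of
$\sum_au_a\cos(\theta_a+k_a\cdot x)$ at $x=0$. By (i), these arguments form a
dense set as $u$ and $\theta$ vary. The term is therefore zero, a contradiction.
So the Taylor series vanishes, and $\bar f=0$ by analyticity. This proves:

\begin{lemma}\label{Ldet}
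A constitutive function of order at most $n$ vanishes on $\E_m$ if and only if
it vanishes on all the formal equilibria \eqref{lind}.
\end{lemma}

In each application we take $n$ at least as large as the order of the function
concerned.

\step{Entropy production in equilibrium.} Let $\Sigma\ge0$ be a constitutive
function that agrees with a divergence $\pd_iK^i$ on $\E_m$. On a formal
equilibrium, every coefficient of $\Sigma$ has zero mean by \eqref{mean}. The
first nonzero coefficient, if there were one, would be nonnegative, as we see by
truncating and letting $\varepsilon\downarrow0$. A nonnegative continuous
function with zero mean vanishes. So all coefficients vanish, and
Lemma~\ref{Ldet} gives:

\begin{lemma}\label{Lsig}
A nonnegative constitutive function that equals a full divergence on $\E_m$
vanishes on $\E_m$.
\end{lemma}

\step{Rates in equilibrium.} Let $Q$ be an even constitutive function such that
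\begin{equation}\label{av}
 \Phi(U,\tilde k):=\langle Q\,(A-m)\rangle\ge0
 \qquad\text{for all torus fields.}
\end{equation}
Vary a formal equilibrium to $(U+tV,\tilde k+t\eta)$, where $V$ is a cosine
polynomial and $\eta_a\in\mathbb R^d$. Let $\delta A$ be the derivative of $A$
in $t$ at $t=0$. We claim that
\begin{equation}\label{first}
 \langle Q\,\delta A\rangle=0
\end{equation}
as a formal series. Otherwise it has a leading term $C\varepsilon^h$ with
$C\ne0$. Truncate after $\varepsilon^{2h+2}$. Then $A-m=O(\varepsilon^{2h+3})$
at $t=0$, and so
\[
 \Phi=O(\varepsilon^{2h+3})
   +t\big(C\varepsilon^h+O(\varepsilon^{h+1})\big)+O(t^2).
\]
For $t=-C\varepsilon^{h+1}$ and small $\varepsilon>0$ this is negative, contrary
to \eqref{av}.

Now suppose that $Q$ has a nonzero leading coefficient $Q_*$ on the formal
equilibrium. Since $Q$ is even, $Q_*$ is a cosine polynomial. First take
$\eta=0$. Then $\delta A=\mathcal PV+O(\varepsilon)$, and \eqref{first} gives
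$\langle Q_*\mathcal PV\rangle=0$ for all $V$. By (ii), $Q_*$ is a combination
of the $\cos\theta_a$ alone.

Next take $V=0$, $\eta_a=k_a$ for one index $a$, and the other $\eta$'s zero.
Then
\[
 \delta A=\varepsilon\sigma_au_a\cos\theta_a+O(\varepsilon^2),
\]
and \eqref{first} gives $\langle Q_*\cos\theta_a\rangle=0$. Hence $Q_*=0$, a
contradiction. By Lemma~\ref{Ldet} we obtain:

\begin{lemma}\label{Lrate}
An even constitutive function $Q$ that satisfies \eqref{av} vanishes on $\E_m$.
\end{lemma}

\step{Currents in equilibrium.} Let $K^i$ be an odd current with $\pd_iK^i=0$ on
$\E_m$. We bring this conservation law to characteristic form, as in
\cite[\S4.3]{Olv}. Let $K^i_m(y)$ be the restriction of $K^i$ to $\E_m$,
regarded as a constitutive function that depends on $y$ only. It is odd, and its
divergence also vanishes on $\E_m$.

Put $v=\pd_1^{2r-1}\xi$ and $e=(A-m)/c$, and let $\tau$ run over the
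multi-indices with $\tau_1=0$. The operators $\pd_\tau$ map functions of $y$ to
functions of $y$. By \eqref{kov}, $\pd_1v_\tau$ is the sum of $e_\tau$ and a
function of $y$. The first derivatives of the $y$-variables are otherwise again
$y$-variables. Therefore
\begin{equation}\label{chain}
 \pd_iK^i_m=\sum_\tau\frac{\pd K^1_m}{\pd v_\tau}\,e_\tau
\end{equation}
up to a function of $y$. That function is zero, because both sides vanish on
$\E_m$.

Integration by parts in \eqref{chain} gives
\begin{equation}\label{char}
 \pd_iK^i_m=Q_m\,(A-m)+\pd_iR^i_m,\qquad
 Q_m=\frac1c\sum_\tau(-\pd)_\tau\frac{\pd K^1_m}{\pd v_\tau}.
\end{equation}
Here $R_m^i$ is linear in the $e_\tau$, with coefficients depending on $y$, so
it vanishes on $\E_m$. The function $\pd K^1_m/\pd v_\tau$ has parity
$(-1)^{|\tau|}$, and $c$ and $e$ are even. Hence $Q_m$ is even and $R_m^i$ is
odd.

By \eqref{mean}, $Q_m$ satisfies \eqref{av} with equality, so it vanishes on
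$\E_m$ by Lemma~\ref{Lrate}. It depends on $y$ only, and therefore vanishes
identically. We have shown:

\begin{lemma}\label{Lcur}
Let $K^i$ be odd, with $\pd_iK^i=0$ on $\E_m$. Then $G^i_m=K^i_m-R^i_m$ is odd,
equals $K^i$ on $\E_m$, and satisfies $\pd_iG^i_m=0$ identically.
\end{lemma}

\step{Fluxes and forces.} Now let $m=0$ and assume \eqref{GLin}. By
Lemma~\ref{Lsig}, $\Sigma=0$ on $\E_0$, and hence $\pd_iK^i=0$ there.
Lemma~\ref{Lcur} and \eqref{had} give
$K^i=G^i_0+\sum_\alpha C^{i\alpha}A_\alpha$. Define the thermodynamic fluxes
$Y^\alpha$ by requiring that
\begin{equation}\label{Y}
 F\varphi+\pd_i\Big(\sum_\alpha C^{i\alpha}\varphi_\alpha\Big)
 =\sum_\alpha Y^\alpha\varphi_\alpha
\end{equation}
for an arbitrary function $\varphi(x)$. Putting $\varphi=A$ gives the first of
the following formulas. Integrating with a compactly supported $\varphi$ gives
the second:
\begin{equation}\label{ff}
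 \Sigma=\sum_\alpha Y^\alpha A_\alpha,\qquad
 F=\sum_\alpha(-\pd)_\alpha Y^\alpha .
\end{equation}

No divergence remains in the inequality, and the forces $A_\alpha$ are
independent coordinates. We can now argue as in \cite{Gur}. Since $\Sigma$ is
minimal on $\E_0$, we have $Y^\alpha=\pd\Sigma/\pd A_\alpha=0$ there. By
\eqref{had}, $Y^\alpha=\sum_\beta L^{\alpha\beta}A_\beta$. Since $F$ and
$\Sigma$ are even, we may keep only the part of $L^{\alpha\beta}$ with parity
$(-1)^{|\alpha|+|\beta|}$.

Conversely, given such coefficients, define $Y^\alpha$ and $F$ by these
formulas. Then $\sum Y^\alpha A_\alpha-AF$ is the divergence of an odd current,
which we take as $K^i$. This completes the solution.

\begin{theorem}\label{TGL}
Assume {\rm(A1)--(A3)}, and let there be a spinodal state $\xi_0$ with
$s_0'(\xi_0)=0$. Then $F$ and $J^i$ satisfy the second law if and only if
\begin{equation}\label{ons}
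 F=\sum_{\alpha,\beta}(-\pd)_\alpha\big(L^{\alpha\beta}A_\beta\big),\qquad
 \Sigma=\sum_{\alpha,\beta}L^{\alpha\beta}A_\alpha A_\beta\ge0
\end{equation}
for finitely many constitutive functions $L^{\alpha\beta}$ of parity
$(-1)^{|\alpha|+|\beta|}$. Every family $L^{\alpha\beta}$ with this parity that
satisfies the inequality occurs, and it determines $J^i$ up to an identically
divergence-free current.
\end{theorem}

\step{The second order state space.} We use a standard property of null
Lagrangians \cite{BCO}. Let $\Theta$ be a full divergence of order at most $n$,
where $n\ge1$. Its functional derivative is zero. The derivatives of order $2n$
enter that functional derivative only through
\[
 (-1)^n\sum_{|\alpha|=|\beta|=n}
 \frac{\pd^2\Theta}{\pd\xi_\alpha\pd\xi_\beta}\,\xi_{\alpha+\beta},
\]
so this sum vanishes. Substituting $z^{\alpha+\beta}$ for $\xi_{\alpha+\beta}$,
with $z\in\mathbb R^d$, shows that $\Theta$ is affine along every line
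\begin{equation}\label{line}
 \xi_\alpha\mapsto\xi_\alpha+tz^\alpha\quad(|\alpha|=n),\qquad
 \text{lower derivatives fixed.}
\end{equation}

Suppose that $f+\Theta\ge0$, where $f$ has order less than $n$. A nonnegative
affine function on a line is constant, and the directions in \eqref{line} span
all derivatives of order $n$. So $\Theta$ has order less than $n$. Repeating the
argument gives:

\begin{lemma}\label{Lord}
If $\Sigma=f+\pd_iK^i\ge0$, then the order of $\Sigma$ does not exceed that of
$f$.
\end{lemma}

Let $r=1$ and let $F$ have order at most two. By Theorem~\ref{TGL}, $F$ vanishes
on $\E_0$, so $F=lA$ with $l$ of order at most two. By Lemma~\ref{Lord},
$\Theta=\Sigma-lA^2$ is a full divergence of order at most two. Taking $z$ along
the first axis in \eqref{line}, we find that $\Theta$ is affine in $A$ at fixed
$y$. It also vanishes to second order at $A=0$, where $\Sigma$ has its minimum
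zero. Hence $\Theta=0$.

\begin{corollary}\label{CGL}
Under the assumptions of Theorem~\ref{TGL}, let $r=1$ and let $F$ have order at
most two. If the second law holds with an entropy flux of any order, then
\[
 \pd_t\xi=lA,\qquad l\ge0,\qquad \Sigma=lA^2,
\]
and $J^i=-F\,\pd s/\pd\xi_i$ up to an identically divergence-free current.
\end{corollary}

\section{The thermodynamic necessity of the Cahn--Hilliard equation}

\subsection{What the separation of divergences leaves open}\label{CHsep}

For $F=-\pd_ij^i$, one more use of the Leibniz rule gives
\begin{equation}\label{CHin}
 \Sigma=j^iA_i+\pd_iK^i\ge0,\qquad K^i=J^i+B^i-Aj^i .
\end{equation}
The choice $K^i=0$ leads to the Cahn--Hilliard equation.

If, however, the entropy is \eqref{sg} with a concave $s_0$, then \eqref{CHin}
is also solved by
\begin{equation}\label{heat}
 j^i=-\pd_iw,\qquad K^i=w'\Delta w\,\pd_iw,\qquad
 \Sigma=w'\big[(\Delta w)^2-s_0''|\nabla\xi|^2\big].
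\end{equation}
For constant $\gamma$ this is the familiar decay of the Dirichlet integral and
of convex functionals under diffusion. The rate $F=\Delta w=(A-s_0')/w'$ does
not vanish on $\E$, so it cannot be written as a local operator applied to
$\nabla A$. The extra flux in \eqref{heat} has order two. It is exactly of the
kind that is set to zero in \cite{Van}.

\subsection{Cahn--Hilliard equation: the general solution}

Assume that there is an open interval of spinodal states. On it
$s_0''=P(0)\ne0$, so the results of Section~\ref{GLrig} hold for all $m$ in an
open interval. The restriction of a constitutive function to $\E$ is analytic in
$(y,m)$. If it vanishes for these values of $m$, it therefore vanishes on all of
$\E$.

\step{Currents in equilibrium.} Let $K^i$ be an odd current with $\pd_iK^i=0$ on
$\E$. The derivation of \eqref{char} is valid for every real $m$, and all its
terms are jointly analytic in $m$ and the state variables. Since $Q_m=0$ for an
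interval of $m$, it is zero for all $m$. Thus $\pd_iG^i_m=0$ for every constant
$m$.

We want to substitute $A$ for $m$. This operation does not commute with $\pd_i$,
so we first construct a potential:
\begin{equation}\label{pot}
 G^i_m=\pd_p\Omega^{ip}_m,\qquad\Omega_m^{ip}=-\Omega_m^{pi}.
\end{equation}
This is the algebraic Poincar\'e lemma \cite{Olv}. We include the construction,
because $\Omega_m$ must be analytic, also in $m$, and independent of $x$.

The linearization
$\mathcal G^i[\xi]\varphi=\sum_\alpha(\pd G^i_m/\pd\xi_\alpha)\varphi_\alpha$
has zero divergence for all $\xi$ and $\varphi$. Let $n$ be its order in
$\varphi$, and let $g^i(k)$ be its principal symbol, homogeneous of degree $n$.
Then $k_ig^i=0$. For $n=0$ this forces $g^i=0$. For $n\ge1$, the derivative of
this relation and Euler's identity give
\[
 g^i=k_p\,g^{ip},\qquad
 g^{ip}=\frac1{n+1}\Big(\frac{\pd g^i}{\pd k_p}-\frac{\pd g^p}{\pd k_i}\Big).
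\]
Subtracting the divergence-free current $\pd_p\big(g^{ip}(\pd)\varphi\big)$
lowers the order in $\varphi$. By induction,
$\mathcal G^i[\xi]\varphi=\pd_p(\mathcal H^{ip}[\xi]\varphi)$, where the
differential operators $\mathcal H^{ip}=-\mathcal H^{pi}$ have analytic
coefficients. Being odd, $G_m^i$ vanishes on constant fields. Hence \eqref{pot}
holds with
\[
 \Omega^{ip}_m=\int_0^1\mathcal H^{ip}[\xi_0+t(\xi-\xi_0)]\,(\xi-\xi_0)\,dt ,
\]
where $\xi_0\in D$ is fixed.

Let $G^i$, $\Omega^{ip}$ and $W^{ip}$ be the values of $G^i_m$, $\Omega^{ip}_m$
and $\pd\Omega^{ip}_m/\pd m$ at $m=A$. The chain rule now gives:

\begin{lemma}\label{Lcur2}
Let $K^i$ be odd, with $\pd_iK^i=0$ on $\E$. Then $K^i$ agrees on $\E$ with
\begin{equation}\label{G}
 G^i=(K^i_m-R^i_m)\big|_{m=A}=\pd_p\Omega^{ip}-W^{ip}A_p ,
\end{equation}
where $\Omega$ and $W$ are antisymmetric constitutive functions.
\end{lemma}

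\step{Fluxes and forces.} Assume \eqref{CHin}. On $\E$ we have
$\Sigma=\pd_iK^i$. By Lemma~\ref{Lsig} and continuation in $m$, both sides
vanish there. Lemma~\ref{Lcur2} and \eqref{had} then give
\[
 K^i=\pd_p\Omega^{ip}+\sum_{|\alpha|\ge1}C^{i\alpha}A_\alpha .
\]
In place of \eqref{Y}, define the fluxes by
\[
 j^i\varphi_i+\pd_i\Big(\sum_{|\alpha|\ge1}C^{i\alpha}\varphi_\alpha\Big)
 =\sum_{|\alpha|\ge1}Y^\alpha\varphi_\alpha .
\]
The same two choices of $\varphi$ yield \eqref{ff}, now with $|\alpha|\ge1$.
Since $\Sigma$ is minimal on $\E$, the $Y^\alpha$ vanish there, and
$Y^\alpha=\sum_{|\beta|\ge1}L^{\alpha\beta}A_\beta$. The parity and the converse
follow as before. In the converse, $F$ is the divergence of an odd current
because $|\alpha|\ge1$. Together with \eqref{heat}, this proves our main result.

\begin{theorem}\label{TCH}
Assume {\rm(A1)--(A3)}, and let there be an open interval of spinodal states.
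Then $j^i$ and $J^i$ satisfy the second law if and only if $F=-\pd_ij^i$ and
$\Sigma$ have the form \eqref{ons} with $|\alpha|,|\beta|\ge1$. Every such
family $L^{\alpha\beta}$ occurs, and it determines $j^i$ and $J^i$ up to
identically divergence-free currents.

For the square gradient entropy \eqref{sg}, all conserved evolutions allowed by
the second law have this form if and only if $s_0$ is not concave.
\end{theorem}

\step{Third order currents.} Let $r=1$, let the matrix $\Gamma$ in \eqref{Gam}
be everywhere positive definite, and let $j^i$ have order at most three. By
Theorem~\ref{TCH}, $\pd_ij^i=0$ on $\E$. We apply Lemma~\ref{Lcur2} to $j^i$
itself, and from here on $G$, $\Omega$ and $W$ refer to this current.

Now $v=\pd_1\xi$, so only $|\tau|\le2$ occurs in \eqref{chain}. Thus $R^i_m$
consists of multiples of $e$ and of terms $(\pd j^1_m/\pd v_\tau)\,\pd_pe$. At
$m=A$ we have $e=0$ and $\pd_pe=A_p/c$. It follows that $G^i$ has order at most
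three. By \eqref{had}, $j^i-G^i=M_1^{ip}A_p$ with $M_1$ of order at most three.
Therefore
\begin{equation}\label{jM}
 j^i=\pd_p\Omega^{ip}+M^{ip}A_p,\qquad M=M_1-W .
\end{equation}

By antisymmetry, $G^iA_i=\pd_p(\Omega^{ip}A_i)$. Hence
\[
 \Theta:=\Sigma-M_1^{ip}A_iA_p=G^iA_i+\pd_iK^i
\]
is a full divergence. Its order is at most three by Lemma~\ref{Lord}. Where
$\nabla A=0$, both $\Theta$ and its first derivatives with respect to the state
variables vanish, because $\Sigma$ has its minimum zero there.

Along a line \eqref{line} with $n=3$, the vector $\nabla A$ changes by
$t\,(\Gamma^{pq}z_pz_q)\,z$. Starting from any state with $\nabla A\ne0$, choose
$z=\nabla A$. The line then reaches a state with $\nabla A=0$. On this line
$\Theta$ is affine and has a double zero, so $\Theta=0$.

Finally, $\Theta$ is the divergence of $K^i+A\,\pd_p\Omega^{ip}$. Solving
\eqref{CHin} for $J^i$ and using \eqref{jM}, we arrive at the following.

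\begin{corollary}\label{CCH}
Assume {\rm(A1)} and {\rm(A2)}. Let $s$ have order one, with $\Gamma$ everywhere
positive definite and $s_0$ not concave, and let $j^i$ have order at most three.
If the second law holds with an entropy flux of any order, then
\[
 \pd_t\xi+\pd_i\Big(M^{ip}\,\pd_p\frac{\delta s}{\delta\xi}\Big)=0,\qquad
 \Sigma=M^{ip}A_iA_p\ge0 .
\]
Here $M$ is a matrix of constitutive functions whose symmetric part has order at
most three. Up to an identically divergence-free current, the entropy flux is
\[
 J^i=A\,M^{ip}A_p+\frac{\pd s}{\pd\xi_i}\,\pd_pj^p .
\]
\end{corollary}

The order three is optimal. The isotropic fourth order current
\[
 j^i=\xi_pA_{ip}+\tfrac12(\Delta\xi)A_i
\]
satisfies $j^iA_i=\frac12\pd_p(\xi_p|\nabla A|^2)$, so it obeys the second law
with $\Sigma=0$. At states where the first and second gradients of $A$ vanish,
its divergence is $\xi_p\Delta A_p$, which need not be zero. Every expression
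$\pd_i(M^{ip}A_p)$ vanishes at such states. The higher terms of \eqref{ons} are
therefore needed from the fourth order on.

\subsection{Cahn--Hilliard equation without an entropy flux}

Let us now require only that the total entropy does not decrease. Precisely, we
require that the integral of $AF$ over a period cell is nonnegative for every
smooth periodic field, of any period. This follows from \eqref{law}.

If the wave vectors of a torus field have rational components, then
$x\mapsto U\big((\theta_a+\tilde k_a\cdot x)_a\big)$ is periodic for each
$\theta$. Averaging over $\theta$ gives $\langle AF\rangle\ge0$, and by
continuity this holds for all wave vectors. So $Q=F$ satisfies \eqref{av} with
$m=0$. In the conserved case $\langle F\rangle=0$, and \eqref{av} holds for
every $m$. Lemma~\ref{Lrate} shows that $F$ vanishes on $\E_0$ in the first case
and, after continuation in $m$, on $\E$ in the second. Formula \eqref{had} and
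Lemma~\ref{Lcur2} then give:

\begin{theorem}\label{TG}
Suppose that the total entropy does not decrease for any periodic field. Under
the assumptions of Theorem~\ref{TGL} and of Theorem~\ref{TCH}, respectively,
there are finitely many constitutive coefficients such that
\[
 F=\sum_\alpha l^\alpha A_\alpha,\qquad\text{respectively}\qquad
 j^i=\pd_p\Omega^{ip}+\sum_{|\alpha|\ge1}M^{i\alpha}A_\alpha ,
\]
with $\Omega$ antisymmetric. In particular, every equilibrium is stationary.
\end{theorem}

As an application, let $d\ge2$, let $s$ be \eqref{sg} with a nonconcave $s_0$,
and consider the general isotropic current with at most three gradients,
\begin{equation}\label{exp}
 j=g_1\nabla\Delta\xi+g_2(\nabla\nabla\xi)\nabla\xi+g_3\,\Delta\xi\,\nabla\xi
   +g_4|\nabla\xi|^2\nabla\xi+g_5\nabla\xi .
\end{equation}
The coefficients are analytic functions of $\xi$. The vector $\nabla A$ has this
form, with coefficients $(\gamma,\gamma',\gamma',\gamma''/2,s_0'')$. Put
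$\kappa=g_1/\gamma$, and let $\tilde g_2,\dots,\tilde g_5$ be the coefficients
of $j-\kappa\nabla A$.

If the total entropy does not decrease, the divergence of $j-\kappa\nabla A$
vanishes on $\E$. There, the derivatives of $\xi$ up to order two are arbitrary.
At $\nabla\xi=0$ we get
\[
 \tilde g_2|\nabla\nabla\xi|^2+\tilde g_3(\Delta\xi)^2+\tilde g_5\Delta\xi=0,
\]
so $\tilde g_2=\tilde g_3=\tilde g_5=0$. The divergence of the remaining term
has order two and must vanish identically, so $\tilde g_4=0$.

For $\xi=\xi_*+\varepsilon\cos(k\cdot x)$, the mean of $\kappa|\nabla A|^2$ is
$\frac12\varepsilon^2\kappa(\xi_*)|k|^2P(k)^2+O(\varepsilon^3)$, with $P$ taken
at $\xi_*$. Hence $\kappa\ge0$. The five functions in \eqref{exp} thus reduce to
one, and the current is the classical one:
\[
 j=\kappa(\xi)\,\nabla\frac{\delta s}{\delta\xi},\qquad\kappa\ge0 .
\]

\section{Discussion}

We have found all solutions of the entropy inequality for an analytic,
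centrosymmetric scalar phase field with a spinodal. The vanishing of the entropy
production in inhomogeneous equilibrium, the stationarity of equilibria, and the
role of the functional derivative as the thermodynamic force all follow from the
second law. At the classical orders, so does the entropy flux chosen in
\cite{Van}. For square gradient entropies, the universality of the
Cahn--Hilliard form proposed there holds precisely for the materials that can
separate into phases.

Example \eqref{heat} shows that the spinodal condition cannot be dropped.
Neither can centrosymmetry: the drift $\pd_t\xi=\pd_1\xi$ conserves every
entropy of our class, and its rate does not vanish in equilibrium.

Analyticity cannot be weakened to smoothness. Take $d=1$ and \eqref{sg} with
$\gamma=1$ and $s_0=-(\xi^2-1)^2/4$. The function
\[
 H=\tfrac12\xi_x^2+s_0-A\xi-A^2-1
\]
satisfies $\pd_xH=-(\xi+2A)A_x$. Where $H\ge0$, we have
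$\xi_x^2/2\ge1-s_0-\xi^2/4\ge11/16$. Let $\chi$ be smooth, zero on
$(-\infty,0]$ and positive elsewhere. Then
\[
 K=\chi(H)\,\xi\operatorname{sgn}\xi_x,\qquad
 j=\chi'(H)\,(\xi+2A)\,\xi\operatorname{sgn}\xi_x
\]
are smooth and odd, and they give $\Sigma=\chi(H)|\xi_x|\ge0$. Neither $\Sigma$
nor $\pd_xj$ vanishes identically on $\E$.

The results have some limits. The coefficients $L^{\alpha\beta}$ may depend on
the forces and are not unique, and their symmetry is not asserted. For a
nonconserved field with entropy \eqref{sg}, Theorem~\ref{TGL} and
Section~\ref{GLsep} leave one case undecided, in which $s_0$ has strict local
minima but all of them are degenerate. We have also not treated several coupled
fields, or state spaces that contain time derivatives. When stable fields such
as the temperature are present, real waves need not span the equilibrium states,
and a substitute for Lemma~\ref{Ldet} would be required.

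\end{document}
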